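\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\di}{div}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P_{\mathrm e}}
\newcommand{\Pe}{P_{\mathrm e}}
\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}

\begin{document}

\title[Transonic shocks in an axisymmetric nozzle]{A short proof of the existence of transonic shocks for steady Euler flows in a 3-D axisymmetric cylindrical nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}
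\keywords{steady Euler system; axisymmetric nozzle; transonic shock; receiver pressure}

\begin{abstract}
This paper gives a new proof of the theorem of Fang and Gao on the existence of a transonic shock in a slightly perturbed axisymmetric cylinder with prescribed receiver pressure. The subsonic flow, the shape of the shock and its position come from one application of Schauder's fixed point theorem, and the criterion for the position is read off from conservation of mass. The proof needs no approximate shock solution, no contraction estimate and no elliptic theory at corners, and it removes the sign condition on the wall. The supersonic flow is also constructed, taking into account that waves lose half a derivative when they focus on the axis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is a steady transonic shock in a nozzle close to a circular cylinder. The velocity $\mathbf u$, density $\rho$ and pressure $p$ obey the Euler system
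\[
\di(\rho\mathbf u)=0,\qquad \di(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\qquad \di(\rho\mathbf uB)=0,
\]
where $B=\frac12|\mathbf u|^2+\frac{\gamma p}{(\gamma-1)\rho}$. The gas is polytropic: $p=(\gamma-1)e^{(s-s_0)/c_v}\rho^\gamma$, with entropy $s$ and $\gamma>1$. For an axisymmetric flow without swirl, with axial and radial coordinates $(z,r)$ and velocities $(u,v)$, the system reads
\begin{equation}\label{euler}
(r\rho u)_z+(r\rho v)_r=0,\quad \rho(u\partial_z+v\partial_r)(u,v)+(p_z,p_r)=0,\quad (u\partial_z+v\partial_r)B=0.
\end{equation}
We write $(u,v)=q(\cos\theta,\sin\theta)$, $U=(\theta,p,q,s)$ and $M^2=\rho q^2/(\gamma p)$. Across a shock $z=\Psi(r)$ one requires the entropy condition $[p]>0$ and the Rankine--Hugoniot conditions
\begin{equation}\label{RH}
[\rho u]=\Psi'[\rho v],\quad [p+\rho u^2]=\Psi'[\rho uv],\quad [\rho uv]=\Psi'[p+\rho v^2],\quad [B]=0.
\end{equation}
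Here $[f]=f_+-f_-$, and the subscripts $-$ and $+$ mark the upstream and downstream sides.

\subsection{Normal shocks in the straight cylinder.}
Fix a constant supersonic state $\bar U_-=(0,\bar p_-,\bar q_-,\bar s_-)$. With $\Psi'=0$, the shock conditions determine a constant subsonic state $\bar U_+$. The two states share the Bernoulli constant $\bar B$ and the mass flux $m=\bar\rho_\pm\bar q_\pm$. In the cylinder $\{0<z<L,\ r<1\}$ they can be joined across any cross-section, so the position of this background shock is undetermined.

\subsection{The transonic shock problem in the perturbed nozzle.}
For a function $\Theta$ on $[0,L]$ and a small $\sigma>0$, the nozzle is
\[
\{0<z<L,\ 0<r<R(z)\},\qquad R(z)=1+\int_0^z\tan(\sigma\Theta(t))\,\dif t .
\]

\medskip\noindent\textbf{The free boundary problem \textit{FBPC}.}
Given also a function $\Pe$, find a shock $z=\Psi(r)$, a supersonic solution $U_-$ of \eqref{euler} ahead of it and a subsonic solution $U_+$ behind it, such that:
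\begin{enumerate}
\item $U_-=\bar U_-$ at $z=0$, and $p_+=\bar p_++\sigma\Pe(r)$ at $z=L$;
\item $\theta_\pm=\sigma\Theta(z)$ on the wall $r=R(z)$;
\item \eqref{RH} and $[p]>0$ hold on the shock;
\item on the axis $\{r=0,\ 0<z<L\}$, up to and including the shock,
\begin{equation}\label{axis}
\theta_\pm=\partial_r^2\theta_\pm=0,\qquad \partial_r(p_\pm,q_\pm,s_\pm)=0 .
\end{equation}
\end{enumerate}
The flows $U_\pm$ constructed below are continuous on their closed domains and are $C^2$ there away from the wall and the exit. All these conditions therefore hold classically. Put
\begin{gather*}
b=\frac{1-\bar M_+^2}{\bar\rho_+\bar q_+^2}>0,\qquad
\dot k=[\bar p]\Big(\frac{\gamma-1}{\gamma\bar p_+}+\frac1{\bar\rho_+\bar q_+^2}\Big)>0,\\
\cR(z)=\int_0^L\Theta\,\dif t-\dot k\int_0^z\Theta\,\dif t,\qquad \cP=b\int_0^1t\Pe(t)\,\dif t .
\end{gather*}

\begin{thm}\label{main}
Let $\alpha\in(\frac12,1)$, let $\Theta\in C^{2,\alpha}([0,L])$ satisfy $\Theta(0)=\Theta'(0)=\Theta''(0)=0$, and let $\Pe$ be locally Lipschitz on $[0,\infty)$. If
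\begin{equation}\label{crit}
\inf_{(0,L)}\cR<\cP<\sup_{(0,L)}\cR ,
\end{equation}
then there is $\sigma_0>0$ such that FBPC has a solution for every $0<\sigma\le\sigma_0$.
\end{thm}

\begin{rem}
For $\Theta>0$ on $(0,L)$ and $\Pe\in C^{2,\alpha}$ this is the theorem of Fang and Gao \cite[Theorem 1.5]{FG}. They normalize $m=2$, and their $\cP$ then equals ours. They also remark that positivity can be replaced by $\Theta\ne0$ at a root of $\cR=\cP$. Neither condition is needed here.
\end{rem}

The main obstacle is the undetermined position of the background shock. The proof in \cite{FG} first solves a linearized free boundary problem. It then iterates in an $O(\sigma^{3/2})$ neighbourhood of that solution, corrects the position at every step by the implicit function theorem, and proves contraction. Its linear theory is developed in corner-weighted H\"older spaces, through lifts to five and three dimensions. Three observations replace this construction.
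\begin{itemize}
\item If the exit pressure may be shifted by an unknown constant $\lambda$, the shock can meet the wall at any $z=\xi$. Conservation of mass gives $\frac b2\lambda=\sigma(\cR(\xi)-\cP)+O(\sigma^2)$. Only the sign of $\lambda$ at two values of $\xi$ is used, so nothing is differentiated with respect to the position.
\item In a Sobolev space $W^{1,n}$, the boundary data of the elliptic problem can be subtracted without compatibility conditions. A reflection then removes the corners and leaves two Poisson problems on a smooth manifold.
\item Schauder's theorem requires no estimates of differences, so it is enough to know that the nonlinear terms are quadratic.
\end{itemize}
The supersonic flow needs a separate argument. The $C^{2,\alpha}$ bound stated for it in \cite[Lemmas 4.1 and 5.1, Theorem 2.6]{FG} fails in general, as Remark \ref{example} shows. We prove a $C^{2,\beta}$ bound for $\beta<\alpha-\frac12$, which suffices for \eqref{axis}.

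The problem goes back to Courant and Friedrichs \cite{CF}, who proposed the exit pressure condition and located the shock in radial flows by varying its position. Li, Xin and Yin \cite{LXY} and Weng, Xie and Xin \cite{WXX} treated axisymmetric perturbations of those flows, and the streamline coordinate used below is that of \cite{WXX}. For straight ducts, see Chen and Feldman \cite{ChF} and Park and Ryu \cite{PR}. The device of pinning the shock at a point and prescribing the exit pressure up to a constant is taken from S.~Chen \cite{C05,C08} and Chen and Yuan \cite{CY}. The criterion \eqref{crit} was found in two dimensions by Fang and Xin \cite{FX}, whose scheme is followed in \cite{FG} and in later work such as \cite{FGXZ,Z}. In \cite{FGXZ}, which treats large swirl, the supersonic flow is constructed up to the axis for $C^7$ entrance data. Splitting the elliptic problem by two potentials is done in \cite{FG}, and vector potentials are used at the axis in \cite{BW,PR}. The weight $r^{1/2}$ in Section \ref{sec:super} is the classical one for $L^n$ estimates of Bessel transforms \cite{Guy}.

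\subsection{Organization of the paper.}
Section \ref{sec:ref} transfers the problem to a rectangle and states a quantitative form of Theorem \ref{main}. Section \ref{sec:ell} solves the linear elliptic problem, and Section \ref{sec:super} constructs the supersonic flow. Section \ref{sec:fix} completes the proof. Section \ref{sec:more}, which is not needed for Theorem \ref{main}, gives the further estimates of \cite[Theorem 2.6]{FG} in corrected form.

\section{Reformulation along Streamlines and Main Results}\label{sec:ref}

Fix $0<\beta<\alpha-\frac12$, and a Lebesgue exponent $n$ so large that $1-\frac3n\ge\alpha$ and $\alpha-\frac12-\frac2n\ge\beta$. By \eqref{crit}, we can fix $0<\xi_1<\xi_2<L$ at which $\cR-\cP$ has opposite signs. Throughout, $\sigma$ is small, and constants may depend on everything fixed so far but not on $\sigma$.

\subsection{The supersonic flow and the Lagrange transformation.}
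The following is proved in Section \ref{sec:super}.

\begin{prop}\label{super}
There is a solution $U_-$ of \eqref{euler} in the whole nozzle, with $s=\bar s_-$ and $B=\bar B$, which satisfies the entrance, wall and axis conditions and $\|U_--\bar U_-\|_{C^{2,\beta}}\le C\sigma$.
\end{prop}

We extend all flows to $r<0$, with $\theta$ odd and $p,q,s$ even. By \eqref{axis}, $U_-$ remains $C^{2,\beta}$. Set
\[
W=\tan\theta,\qquad \tau=\frac m{\rho u},\qquad (\cM f)(\cdot,\eta)=\int_0^1tf(\cdot,t\eta)\,\dif t .
\]
The bounded solution of $g_\eta+g/\eta=f$ is given by $g/\eta=\cM f$.

Label each upstream streamline by its radius $\eta$ at the entrance. Conservation of mass gives $\eta=r\,(2\cM(1/\tau_-))^{1/2}$, where $\cM$ acts in $r$, and
\begin{equation}\label{dr}
\dif r=W\dif z+\frac{\eta\tau}r\,\dif\eta .
\end{equation}
Hence $r=\eta k_-(z,\eta)$ with $k_-$ even in $\eta$. From now on upstream quantities are functions of $(z,\eta)\in[0,L]\times[-1,1]$. Both $U_--\bar U_-$ and $k_--1$ are $O(\sigma)$ in $C^{2,\beta}$. The wall is $\eta=1$, so \eqref{dr} yields
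\begin{equation}\label{mass}
\int_0^1\eta\,\tau_-(z,\eta)\,\dif\eta=\tfrac12R(z)^2 .
\end{equation}

\subsection{The shock relations.}
All our states have $B=\bar B$. Thus $u,v,\rho,\tau$ are smooth functions of $(p,W,s)$, with $v$ odd and the others even in $W$.

\begin{lem}\label{shock}
There are smooth functions $\kappa,\Pi,S$ of $(p_-,W_-,W_+)$ near $(\bar p_-,0,0)$, equal to $0,\bar p_+,\bar s_+$ at that point, such that the states $(p_-,W_-,\bar s_-)$ and $(\Pi,W_+,S)$ satisfy \eqref{RH} with $\Psi'=\kappa$. Under $(W_-,W_+)\mapsto-(W_-,W_+)$, $\kappa$ is odd and $\Pi,S$ are even. Moreover,
\begin{equation}\label{tau}
\tau(p,W,S)-1=b(p-\bar p_+)+\dot k(\tau_--1)+O\big(|(p-\bar p_+,\,W,\,p_--\bar p_-,\,W_-,\,W_+)|^2\big).
\end{equation}
\end{lem}

\begin{proof}
For a given slope $\kappa$, \eqref{RH} says that the normal velocities form a normal shock and that the tangential velocity is continuous, that is, $[v]+\kappa[u]=0$. So the downstream state is a smooth function of $(p_-,W_-,\kappa)$. At the background, $\bar q_+\partial_\kappa W_+=\bar q_--\bar q_+\neq0$, and we can use $W_+$ as a variable in place of $\kappa$. The parities come from the reflection $r\mapsto-r$.

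By parity, \eqref{tau} has no linear terms in $W,W_\pm$, so we may set these to zero. Let $T=p/((\gamma-1)c_v\rho)$. Bernoulli's law $u\,\dif u+\dif p/\rho+T\dif s=0$ and the equation of state give
\[
\frac{\dif\tau}\tau=\frac{1-M^2}{\rho u^2}\,\dif p+\Big(\frac{\gamma-1}{\gamma p}+\frac1{\rho u^2}\Big)\rho T\dif s,
\qquad \dif(mu+p\tau)=p\,\dif\tau-\tau\rho T\dif s .
\]
Across a normal shock, $\tau$ and $mu+p\tau$ are continuous. Since $\dif s_-=0$ and $\bar\tau=1$, the second identity gives $\bar\rho_+\bar T_+\dif S=[\bar p]\,\dif\tau_-$ at the background. Inserting this in the first gives \eqref{tau}.
\end{proof}

\subsection{The problem on a fixed rectangle.}
Let the streamline $\eta$ meet the shock at $z=\psi(\eta)$, and put $\xi=\psi(1)$ and $\ell=L-\xi$. We parametrize the subsonic region by $(x,\eta)\in Q=(0,1)\times(-1,1)$ through
\[
z=Z(x,\eta):=\psi(\eta)+x(L-\psi(\eta)),\qquad r=\eta\,k(x,\eta).
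\]

\medskip\noindent\textbf{The problem \textit{FBPL}.}
Find $p,k,\psi$ even in $\eta$, $W$ odd in $\eta$, and $\lambda\in\mathbb R$, such that
\begin{gather}
mv_x+k(Z_xp_\eta-Z_\eta p_x)=0,\qquad
\tau_x+k(Z_\eta W_x-Z_xW_\eta)-Z_x\frac{\tau W}{k\eta}=0,\label{E}\\
p|_{x=0}=\Pi,\qquad p|_{x=1}=\bar p_++\sigma\Pe(r_{\mathrm e})+\lambda,\qquad W|_{\eta=1}=R'(\xi+\ell x),\label{BC}\\
\psi'=\frac{\kappa\,\tau_-}{k_-(1-\kappa W_-)},\qquad k=\big(2\cM(\tau+kWZ_\eta)\big)^{1/2}.\label{geo}
\end{gather}
Here upstream quantities are evaluated at $(\psi(\eta),\eta)$, and $\kappa,\Pi,S$ at $(p_-,W_-,W(0,\eta))$. The entropy is $s(\eta)=S$, the functions $v,\tau$ are evaluated at $(p,W,s)$, and $r_{\mathrm e}(\eta)=|\eta|\,(2\cM\tau(1,\eta))^{1/2}$.

\medskip
The equations \eqref{E} express conservation of radial momentum and of mass. Lemma \ref{back} will show that a solution with $\lambda=0$ solves FBPC.

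\subsection{Main results.}
Let $d=\min(1-x,1-|\eta|)$ be the distance to the exit and the wall. We use the interior norms of \cite[Chapter 4]{GT},
\[
|f|_i^{(j)}=\sum_{l\le i}\sup_Q d^{\,l+j}|D^lf|+\sup_{X\ne X'}\min(d(X),d(X'))^{i+j+\beta}\,\frac{|D^if(X)-D^if(X')|}{|X-X'|^\beta}.
\]
For $V=(P,W)$ with $P$ even and $W$ odd, write $\partial V=(P_x,P_\eta,W_x,W_\eta,W/\eta)$. The norms for coefficients, right-hand sides and solutions are
\begin{gather*}
\|f\|_\cC=\|f\|_{C^\alpha(\bar Q)}+|f|_1^{(0)},\qquad
\|f\|_\cY=\|f\|_{L^n(Q,\,|\eta|\dif x\dif\eta)}+|f|_1^{(1)},\\
\|V\|_\cX=\|V\|_{C^\alpha(\bar Q)}+\|\partial V\|_\cY .
\end{gather*}
By the product and chain rules, $\cC$ is an algebra stable under smooth functions, and
\begin{equation}\label{prod}
\|fg\|_\cY\le C\|f\|_\cC\|g\|_\cY,\qquad \|V\|_\cC\le C\|V\|_\cX .
\end{equation}
Since $d(x,t\eta)\ge d(x,\eta)$ for $0\le t\le1$ and $d(0,\eta)\ge d(x,\eta)$, the operators $\cM$ and $f\mapsto f(0,\cdot)$ are bounded in $\cC$ and in each norm $|\cdot|_i^{(j)}$, $j\ge0$.

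The next theorem contains Theorem \ref{main}.

\begin{thm}\label{quant}
FBPC has a solution whose shock meets the wall at some $\xi\in(\xi_1,\xi_2)$, with $U_-$ as in Proposition \ref{super} and
\[
|\cR(\xi)-\cP|+\|(p_+-\bar p_+,W_+)\|_\cX+\|s_+-\bar s_+\|_\cC+\|\psi'\|_\cC\le C\sigma .
\]
\end{thm}

\section{The Linear Elliptic Problem}\label{sec:ell}

\begin{lem}\label{ell}
Let $\ell\in[L-\xi_2,L-\xi_1]$. Let $F$ be odd and $G,g_0$ even in $\eta$ on $Q$, let $g_1(\eta)$ be even, and let $h=h(x)$. Suppose that
\[
N=\|F\|_\cY+\|G\|_\cY+\|(g_0,0)\|_\cX+\|g_1\|_{C^{0,1}}+\|h\|_{C^{0,1}}<\infty .
\]
Then there are unique $V=(P,W)\in\cX$ and $\lambda\in\mathbb R$ with
\begin{equation}\label{lin}
\begin{gathered}
m\bar q_+W_x+\ell P_\eta=F,\qquad \ell(W_\eta+W/\eta)-bP_x=G,\\
P|_{x=0}=g_0|_{x=0},\qquad P|_{x=1}=g_1+\lambda,\qquad W|_{\eta=1}=h .
\end{gathered}
\end{equation}
They satisfy $\|V\|_\cX+|\lambda|\le CN$, uniformly in $\ell$.
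\end{lem}

\begin{proof}
After multiplying $x,P,F,G$ by constants, we may assume that all coefficients equal $1$ and that $0<x<l$, with $l$ in a compact subset of $(0,\infty)$. Let $\mathbf y$ range over the unit disc $D$, and put $\eta=|\mathbf y|$, $\mathbf W=W\mathbf y/\eta$ and $\mathbf F=F\mathbf y/\eta$. With $\nabla$ and $\di$ acting in $\mathbf y$, the system becomes
\begin{equation}\label{3d}
\mathbf W_x+\nabla P=\mathbf F,\qquad \di\mathbf W-P_x=G\qquad\text{in }(0,l)\times D .
\end{equation}
Below, $\Delta$ is the Laplacian in $(x,\mathbf y)$.

\textbf{Step 1: Existence in $W^{1,n}$.}
Subtract $(1-\frac xl)g_0+\frac xl(g_1+\lambda)$ from $P$ and $h(x)\mathbf y$ from $\mathbf W$. The boundary data become zero. Exactly one $\lambda$ gives the new $G$ mean zero. This $\lambda$, and the $L^n$ norms of the new $\mathbf F$ and $G$, are at most $CN$.

Extend $\mathbf F$ oddly and $G$ evenly in $x$, with period $2l$. On the smooth compact manifold $(\mathbb R/2l\mathbb Z)\times\bar D$, solve
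\[
\Delta\mathbf A=\mathbf F,\quad \mathbf A|_{\eta=1}=0;\qquad\quad
\Delta\phi=G,\quad \phi_\eta|_{\eta=1}=0,\quad \textstyle\int\phi=0 .
\]
These Dirichlet and Neumann problems have unique solutions, whose $W^{2,n}$ norms are bounded by the $L^n$ norms of the data \cite{ADN}. By uniqueness, $\phi$ is radial in $\mathbf y$ and even in $x$, while $\mathbf A$ is a radial vector field and is odd in $x$. In particular $\Delta\mathbf A=\mathbf A_{xx}+\nabla\di\mathbf A$. Hence
\[
P=\di\mathbf A-\phi_x,\qquad \mathbf W=\mathbf A_x+\nabla\phi
\]
solve \eqref{3d} with zero boundary data. Now restore the subtracted terms. Since $|\nabla\mathbf W|^2=W_\eta^2+(W/\eta)^2$ and $W^{1,n}\subset C^\alpha$, we get $\|V\|_{C^\alpha}+\|\partial V\|_{L^n}\le CN$.

\textbf{Step 2: Regularity.}
The function $P-g_0$ vanishes on the flat face $x=0$, and by \eqref{3d}
\[
\Delta(P-g_0)=f:=F_\eta+F/\eta-G_x-(\partial_x^2+\partial_\eta^2+\eta^{-1}\partial_\eta)g_0 .
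\]
For odd $g$ one has $g/\eta=\int_0^1g_\eta(x,t\eta)\dif t$, so $|f|_0^{(2)}\le CN$. The Schauder estimate up to a flat boundary portion \cite[Theorem 4.12]{GT} gives
\[
|P-g_0|_2^{(0)}\le C\big(\sup|P-g_0|+|f|_0^{(2)}\big)\le CN .
\]
The rest of $|\partial V|_1^{(1)}$ is bounded by means of
\begin{equation}\label{recover}
W_x=F-P_\eta,\qquad W/\eta=\cM(G+P_x),\qquad W_\eta=G+P_x-W/\eta .
\end{equation}

\textbf{Step 3: Uniqueness.}
For zero data, integrating the second equation of \eqref{3d} gives $\lambda=0$. Then $(-P,\mathbf W)$ is the gradient of a harmonic function with zero Neumann data, so it vanishes.
\end{proof}

\section{The Supersonic Flow}\label{sec:super}

This section proves Proposition \ref{super} and is independent of the shock problem. We work in the strip $(z,y)\in\mathbb R\times(0,1)$, and all solutions and data vanish for $z\le0$. Put $c_0=(\bar M_-^2-1)^{1/2}$.

\subsection{A linear estimate.}
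Consider the problem for $H=(H_+,H_-)$
\begin{equation}\label{hyp}
(\partial_y+\Lambda_\pm\partial_z)H_\pm+\frac{H_++H_-}{2y}=(AH+f)_\pm,\qquad (H_++H_-)|_{y=1}=g .
\end{equation}
For $\omega>0$, let $\|f\|=\|e^{-\omega z}y^{1/2}f\|_{L^n}$ on the strip and $\|g\|=\|e^{-\omega z}g\|_{L^n}$ on the line. Note that $\|f\|\le\omega^{-1}\|f_z\|$. A solution means a distributional solution with $\|H\|<\infty$. Its trace on $y=1$ exists because each $H_\pm$ solves a transport equation transversal to that line.

\begin{lem}\label{wave}
There are $\omega,\varepsilon>0$ with the following property. Suppose that $\Lambda_\pm\mp c_0$ and the matrix $A$ are supported in $\{0\le z\le L+1\}$, and that
\[
\|\Lambda_\pm\mp c_0\|_{C^{0,1}}+\|\partial_z\Lambda_\pm\|_{C^{0,1}}+\|A\|_{L^\infty}+\|A_z\|_{L^\infty}\le\varepsilon .
\]
Then, for data of finite norm, \eqref{hyp} has a unique solution, and
\begin{equation}\label{Ln}
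\|H\|\le C(\|f\|+\|g\|).
\end{equation}
If $f$ and $g$ are $\alpha$-H\"older in $z$ with constant $N$, uniformly in $y$, then $\|H\|_{C^\beta(\{z\le L+1\})}\le CN$.
\end{lem}

\begin{proof}
Rescale $z$ so that $c_0=1$.

\textbf{Step 1: The case $\Lambda_\pm=\pm1$, $A=0$.}
Put $(H_1,H_2)=(H_++H_-,H_--H_+)$, and define $f_1,f_2$ likewise. The system is
\[
\partial_yH_1+H_1/y-\partial_zH_2=f_1,\qquad \partial_yH_2-\partial_zH_1=f_2 .
\]
Let $\tilde H,\tilde f,\tilde g$ be the Laplace transforms in $z$, at $\zeta$, of $y^{1/2}(H_1,H_2)$, $y^{1/2}(f_1,f_2)$ and $g$. The homogeneous equation for $\tilde H$ has the solutions $\bI(\zeta y)$ and $\bK(\zeta y)$, where, in terms of modified Bessel functions,
\[
\bI(X)=X^{1/2}(I_1,I_0)(X),\qquad \bK(X)=X^{1/2}(-K_1,K_0)(X),\qquad \det(\bI,\bK)=1 .
\]
Write $\bI_1,\bK_1$ for their first components. Variation of constants gives the solution
\begin{equation}\label{green}
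\begin{split}
\tilde H(y)={}&\bK(\zeta y)\int_0^y\det(\bI(\zeta t),\tilde f(t))\,\dif t+\bI(\zeta y)\int_y^1\det(\bK(\zeta t),\tilde f(t))\,\dif t\\
&+\frac{\bI(\zeta y)}{\bI_1(\zeta)}\Big(\tilde g-\bK_1(\zeta)\int_0^1\det(\bI(\zeta t),\tilde f(t))\,\dif t\Big).
\end{split}
\end{equation}
On $\operatorname{Re}X>0$ one has $\bK=e^{-X}\bK^0$ and $\bI=e^X\bI^++e^{-X}\bI^-$, with smooth amplitudes such that $\bI_1^+\to(2\pi)^{-1/2}$ at infinity and
\[
|\bK^0|+|X||D\bK^0|\le C\max(1,|X|^{-1/2}),\qquad |\bI^\pm|+|X||D\bI^\pm|\le C\min(1,|X|^{1/2}).
\]
These are the standard expansions at $0$ and $\infty$ \cite[\S\S10.31, 10.34, 10.40]{DLMF}, patched by cut-offs in $|X|$ and $\arg X$.

By Mikhlin's theorem, a function $a(\zeta)$ with $|a|+|\zeta||Da|\le1$ on $\operatorname{Re}\zeta=\omega$ is a multiplier on $e^{\omega z}L^n(\mathbb R)$, with norm bounded independently of $\omega$. The delay $e^{-t\zeta}$, $t\ge0$, has norm $e^{-t\omega}$. Hence the entries of $\bI(\zeta y_1)\otimes\bK(\zeta y_2)$ are multipliers, uniformly for $0<y_1\le y_2\le1$. So is
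\[
\frac{\bI(\zeta y)}{\bI_1(\zeta)}=\frac{e^{-\zeta}\bI(\zeta y)}{\bI_1^+(\zeta)}\sum_{j\ge0}\Big(-e^{-2\zeta}\,\frac{\bI_1^-(\zeta)}{\bI_1^+(\zeta)}\Big)^j ,
\]
once $\omega$ is fixed so large that the series converges in multiplier norm. These are all the kernels in \eqref{green}. They are bounded and holomorphic for $\operatorname{Re}\zeta\ge\omega$, so for smooth compactly supported data \eqref{green} defines a solution vanishing for $z\le0$. Minkowski's inequality gives \eqref{Ln}, and general data follow by density.

For uniqueness, take zero data and $\operatorname{Re}\zeta>\omega$. Then $\tilde H\in L^n(0,1)$ is a combination of $\bI(\zeta y)$ and $\bK(\zeta y)$. The second is excluded because $y^{-1/2}\notin L^n$, and the first because $\bI_1(\zeta)\ne0$.

\textbf{Step 2: Straightening the characteristics.}
Let $\Gamma_\pm^y(z_0)$ solve $\dif z/\dif y=\Lambda_\pm$ with $z=z_0$ at $y=0$. The return map to the axis, $\mathsf T=(\Gamma_-^1)^{-1}\circ\Gamma_+^1$, differs from $z_0+2$ by $O(\varepsilon)$ in $C^{1,1}$, and only for $-2\le z_0\le C$. Define $\phi$ by $\phi(z_0)=z_0$ for $z_0\le0$ and $\phi\circ\mathsf T=\phi+2$. Only boundedly many steps of this recursion are not translations, so $\phi-\mathrm{id}=O(\varepsilon)$ in $C^{1,1}(\mathbb R)$. Define coordinates $(\hat z,\hat y)$ by
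\[
\hat z\mp\hat y=\phi\big((\Gamma_\pm^y)^{-1}(z)\big).
\]
They equal $(z,y)$ for $z\le0$ and differ from $(z,y)$ by $O(\varepsilon)$ in $C^{1,1}$. Also $\hat y=y$ on both sides of the strip, and
\[
\partial_y+\Lambda_\pm\partial_z=j_\pm(\partial_{\hat y}\pm\partial_{\hat z}),\qquad j_\pm=\hat y_y+\Lambda_\pm\hat y_z .
\]
Since $\hat y=0$ on the axis, Taylor's formula gives $yj_\pm=\hat y+O(\varepsilon y^2)$, that is, $1/(yj_\pm)=1/\hat y+O(\varepsilon)$. After division by $j_\pm$, \eqref{hyp} is thus the problem of Step 1 with an additional zeroth-order coefficient of size $O(\varepsilon)$. A Neumann series gives existence, uniqueness and \eqref{Ln}. So far only the bound on $A$, and not that on $A_z$, has been used.

\textbf{Step 3: One derivative.}
We claim that
\begin{equation}\label{W1n}
\|DH\|\le C(\|f_z\|+\|g'\|).
\end{equation}
If $A=0$, solve \eqref{hyp} with the matrix $-\operatorname{diag}(\partial_z\Lambda_\pm)$ and the data $(f_z,g')$. The primitive in $z$ of this solution solves the original problem, so it is $H$. This bounds $\|H_z\|$. For general $A$ the same bound follows by a Neumann series, since $\|(AH)_z\|\le C\varepsilon\|H_z\|$. The equations now bound $\partial_yH_2$ and $\Phi=\partial_yH_1+H_1/y$. A nonzero function $c(z)/y$ has infinite norm, so $H_1/y=\cM\Phi$. Finally, $\|\cM\Phi\|\le\|\Phi\|\int_0^1t^{1/2-1/n}\dif t$. This proves \eqref{W1n}.

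\textbf{Step 4: H\"older data.}
For $0<h\le1$, split the data into their averages over $[z-h,z]$ and the remainders. By \eqref{Ln} and \eqref{W1n},
\begin{equation}\label{split}
H=H^0+H^1,\qquad \|H^0\|+h\|DH^1\|\le CNh^\alpha .
\end{equation}
On a square of side $h$ in $[-1,L+1]\times[0,1]$, H\"older's inequality bounds the mean of any function $|\varphi|$ by $Ch^{-1/2-2/n}\|\varphi\|$. With Poincar\'e's inequality for $H^1$, the mean oscillation of $H$ on the square is therefore at most $CNh^{\alpha-1/2-2/n}\le CNh^\beta$. By Campanato's characterization of H\"older spaces \cite{Cam}, this is the asserted bound.
\end{proof}

\subsection{Proof of Proposition \ref{super}.}
Extend $\Theta$ to a $C^{2,\alpha}$ function on $(-\infty,L+1]$ vanishing for $z\le0$. We look for an irrotational flow with $s=\bar s_-$ and $B=\bar B$. Let $\mu=\arcsin(1/M)$, let $\nu=\int_{\bar q_-}^q\cot\mu\,\dif q/q$ be the Prandtl--Meyer function, and put $w_\pm=\theta\mp\nu$. For such flows, \eqref{euler} reduces to $u_r=v_z$ and conservation of mass, whose classical characteristic form \cite{CF} is
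\[
\big(\cos(\theta\pm\mu)\partial_z+\sin(\theta\pm\mu)\partial_r\big)w_\pm=\mp\frac{\sin\theta\sin\mu}r .
\]
Set $y=r/R(z)$, $D_\pm=\sin(\theta\pm\mu)-R'y\cos(\theta\pm\mu)$ and $\Lambda_\pm=R\cos(\theta\pm\mu)/D_\pm$. Since $D_\pm=\pm\sin\mu$ when $\theta=R'y=0$, the problem becomes
\begin{equation}\label{char}
(\partial_y+\Lambda_\pm\partial_z)w_\pm+\frac{w_++w_-}{2y}=a_\pm\frac{\theta^2}y+e_\pm R'\theta,\qquad (w_++w_-)|_{y=1}=2\sigma\Theta,
\end{equation}
where $\theta=\frac12(w_++w_-)$ and $a_\pm,e_\pm$ are smooth functions of $(w,R'y)$.

\textbf{Step 1: Existence.}
Let $\cK_-$ consist of the functions $w$ on $\{z\le L+1\}$ that vanish for $z\le0$, have $\theta=0$ on $y=0$, and satisfy $\operatorname{Lip}(w_z)\le\sqrt\sigma$. This set is convex, and compact for the norm $\sup|w_z|$. For $w\in\cK_-$, the quantities
\begin{equation}\label{small}
w,\quad w_z,\quad \theta/y,\quad R',\quad R''
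\end{equation}
and their $z$-derivatives are $O(\sqrt\sigma)$.

Differentiating \eqref{char} formally twice in $z$ gives \eqref{hyp} for $H=w_{zz}$, with $g=2\sigma\Theta''$ and with $A,f$ free of second derivatives of $w$. Up to smooth factors depending on $(y,R,R',w)$, each term of $A$ is a product of at least one of the quantities \eqref{small}. Each term of $f$ is a product of at least two of them, or is one of $R'''w_z$, $R'''\theta$, $\theta_z^2/y$. Note that $\partial_z(\theta_z^2/y)=2\theta_{zz}\,\theta_z/y=O(\sigma)$.

Given $w\in\cK_-$, compute $\Lambda_\pm\mp c_0,A,f,g$ from $w$, and multiply them by a smooth cut-off equal to $1$ for $z\le L$ and to $0$ for $z\ge L+1$. Lemma \ref{wave} applies with $N=C\sigma$ and gives $H=O(\sigma)$ in $C^\beta$. Let $w^*$ be the second primitive of $H$ in $z$. Integrating \eqref{hyp} once in $z$ gives
\[
\partial_y\partial_zw^*_\pm+\frac{\theta^*_z}y=-\Lambda_\pm H_\pm+\int_0^z\big(\partial_z\Lambda_\pm\,H_\pm+(AH+f)_\pm\big)\dif z=O(\sigma).
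\]
The sum of these two equations, solved by $\cM$, gives $\theta_z^*/y=O(\sigma)$. Hence $\theta^*=0$ on the axis and $\operatorname{Lip}(w_z^*)\le C\sigma$, so $w^*\in\cK_-$.

The map $w\mapsto w^*$ is continuous. Indeed, along a convergent sequence in $\cK_-$, the functions $\Lambda_\pm,\partial_z\Lambda_\pm,A,f$ converge locally uniformly in $y>0$. The solutions $H$ are bounded in $\|\cdot\|$ and in $C^\beta$, and each limit point is the unique solution of the limit problem. Schauder's theorem gives a fixed point $w$. For $z<L$, the errors in \eqref{char} have zero second $z$-derivative and vanish for $z\le0$. So $w$ solves \eqref{char}.

\textbf{Step 2: Regularity.}
All bounds in this step are $O(\sigma)$. Write \eqref{char} as $\theta_y+\theta/y=\Phi_1$, $\nu_y=\Phi_2$, so that
\begin{equation}\label{wy}
\theta/y=\cM\Phi_1,\qquad \theta_y=\Phi_1-\cM\Phi_1,\qquad \nu_y=\Phi_2 .
\end{equation}
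Here $\Phi$ is a linear combination of $w_z$, $\theta^2/y$ and $R'\theta$, with coefficients smooth in $(y,R,R',w)$. Since $D(\theta^2/y)=2(\theta/y)D\theta-(0,(\theta/y)^2)$, the function $\Phi$ is Lipschitz. By \eqref{wy}, so are $\theta/y$ and $Dw$, and hence $D(\theta^2/y)$. Starting from $w_{zz}=H\in C^\beta$ and using \eqref{wy}, we find in turn that $\Phi_z$, $w_{yz}$, $\Phi_y$ and $w_{yy}$ are in $C^\beta$. Thus $\|w\|_{C^{2,\beta}}\le C\sigma$.

On the axis $v=0$ and $u_r=v_z=0$, so $q_r=p_r=\rho_r=0$. Conservation of mass gives $\rho v=-r\cM((\rho u)_z)$. Hence $(\rho v)_{rr}=-\frac23(\rho u)_{rz}=0$ on the axis, that is, $\theta_{rr}=0$. This proves \eqref{axis} for $U_-$. \qed

\section{The Subsonic Flow and the Position of the Shock}\label{sec:fix}

\subsection{The fixed point.}
Let $\varsigma=\pm1$ be the sign of $\cR(\xi_1)-\cP$, and let $\operatorname{pr}(t)$ be the point of $[\xi_1,\xi_2]$ nearest to $t$.

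\begin{lem}\label{fix}
FBPL has a solution such that $\xi=\operatorname{pr}(\xi+\varsigma\lambda)$ and, with $V=(p-\bar p_+,W)$,
\begin{equation}\label{bound}
\|V\|_\cX+\|\psi'\|_\cC+\|k-1\|_\cC+\|s-\bar s_+\|_\cC+|\lambda|\le C\sigma .
\end{equation}
\end{lem}

\begin{proof}
Let $\cK$ be the set of $(V,\psi',k,\xi)$ with the parities required in FBPL and
\[
\|V\|_\cX,\ \|\psi'\|_\cC,\ \|k-1\|_\cC\le\sqrt\sigma,\qquad \xi_1\le\xi\le\xi_2 .
\]
It is convex, and compact for uniform convergence, by the Arzel\`a--Ascoli theorem and lower semicontinuity of the norms. Each element determines $\psi=\xi-\int_\eta^1\psi'$, and then $Z$, $s$ and $r_{\mathrm e}$.

By Proposition \ref{super}, the values of $U_--\bar U_-$ and $k_--1$ at $(\psi(\eta),\eta)$, and the $\eta$-derivatives of these values, are $O(\sigma)$ in $\cC$. Put
\[
g_0=\Pi(p_-,W_-,W(x,\eta))-\bar p_+,\qquad g_1=\sigma\Pe(r_{\mathrm e}),\qquad h=R'(\xi+\ell x).
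\]
By parity, $\Pi$ and $S$ have no linear term in $W_+$. Hence, by \eqref{prod}, $\|(g_0,0)\|_\cX+\|s-\bar s_+\|_\cC\le C\sigma$. Since $r_{\mathrm e}r_{\mathrm e}'=\eta\tau$, the functions $g_1$ and $h$ are $O(\sigma)$ in $C^{0,1}$.

Because $s_x=0$, we have $v_x=v_pp_x+v_WW_x$ and $\tau_x=\tau_pp_x+\tau_WW_x$. At $\bar U_+$, $(v_p,v_W,\tau_p,\tau_W)=(0,\bar q_+,b,0)$. So \eqref{E} is the system in \eqref{lin} with $(F,G)=\mathcal A\,\partial V$. The matrix $\mathcal A$ is a smooth function of $x$, $\xi$ and
\[
(V,\ s-\bar s_+,\ k-1,\ \psi-\xi,\ \psi'),
\]
and vanishes when this vector does. Thus $\|\mathcal A\|_\cC\le C\sqrt\sigma$, and \eqref{prod} gives $\|(F,G)\|_\cY\le C\sigma$. Also $F$ is odd and $G$ is even.

With these data, Lemma \ref{ell} yields $(V^*,\lambda)$ with $\|V^*\|_\cX+|\lambda|\le C\sigma$. Define ${\psi^*}'$ and $k^*$ by the right-hand sides of \eqref{geo}, with $V^*$ in place of $V$ and with $s,\psi,k$ unchanged. Then ${\psi^*}'$ and $k^*-1$ are $O(\sigma)$ in $\cC$. Finally, let $\xi^*=\operatorname{pr}(\xi+\varsigma\lambda)$. Since $C\sigma\le\sqrt\sigma$, this defines a map of $\cK$ into itself.

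The map is continuous. Along a convergent sequence in $\cK$, the boundary data converge uniformly, and $F,G$ converge locally uniformly by the interior bounds. The pairs $(V^*,\lambda)$ are precompact, and each limit point is the unique solution of the limit problem \eqref{lin}. So $(V^*,\lambda)$ converges, and with it ${\psi^*}',k^*,\xi^*$. Schauder's theorem gives a fixed point, which has the stated properties.
\end{proof}

\subsection{Return to the physical plane.}

\begin{lem}\label{back}
The solution of Lemma \ref{fix} gives a solution of FBPC with the exit pressure $\bar p_++\sigma\Pe(r)+\lambda$.
\end{lem}

\begin{proof}
\textbf{Step 1: The coordinates.}
Let $r=\eta k$. By \eqref{geo}, $rr_\eta=\eta\tau+rWZ_\eta$. Put $E=r(r_x-WZ_x)$. Using this identity and the second equation of \eqref{E}, we get
\[
E_\eta=\eta\big(\tau_x+k(Z_\eta W_x-Z_xW_\eta)\big)+W(Z_\eta r_x-Z_xr_\eta)=\frac{WZ_\eta}r\,E .
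\]
The coefficient is locally bounded in $Q$, and $E=0$ on $\eta=0$. So $E=0$, which means that \eqref{dr} holds with $z=Z$. Therefore $(Z,r)$ is $O(\sigma)$-close in $C^1(\bar Q)$ to $(\xi+\ell x,\eta)$. It is a diffeomorphism onto its image, of class $C^{2,\beta}$ where $d>0$.

\textbf{Step 2: The boundary.}
Let $r_-(\eta)=\eta k_-(\psi(\eta),\eta)$. By \eqref{dr} for the upstream flow, $r_-'=\tau_-/k_-+W_-\psi'$. With \eqref{geo} this gives
\[
\psi'=\kappa r_-',\qquad k_-r_-'=\frac{\tau_-}{1-\kappa W_-}=\frac{\tau}{1-\kappa W}\Big|_{x=0},
\]
where the last equality is the first condition in \eqref{RH}. Hence $r_-r_-'=\eta\tau+r_-W\psi'$, and on $x=0$
\[
k^2-k_-^2=2\cM\big((k-k_-)W\psi'\big).
\]
As $W\psi'$ is small, $k=k_-$ there. So the side $x=0$ is mapped to the curve $(\psi,r_-)$, whose slope is $\dif z/\dif r=\kappa$. By Lemma \ref{shock}, \eqref{RH} holds on this curve. Next, $r(0,1)=R(\xi)$, and $r_x=R'(Z)Z_x$ on $\eta=1$, so this side is mapped to the wall. On $x=1$ we have $Z=L$ and $|r|=r_{\mathrm e}$. The image of $Q$ is thus the part of the nozzle behind the shock, and \eqref{BC} gives the wall and exit conditions.

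\textbf{Step 3: The equations.}
By \eqref{dr}, the form $r\rho u\,\dif r-r\rho v\,\dif z=m\eta\,\dif\eta$ is closed. This is conservation of mass. Also by \eqref{dr},
\[
u\partial_z+v\partial_r=\frac u{Z_x}\partial_x,\qquad \partial_r=\frac k{\tau Z_x}(Z_x\partial_\eta-Z_\eta\partial_x).
\]
So the first equation of \eqref{E} is the radial momentum equation, and $s$ is constant on streamlines. Since $B$ is constant, the momentum equation also holds in the direction $(u,v)$. As $u>0$, all of \eqref{euler} follows.

Where $d>0$, the flow is $C^{2,\beta}$, with $\theta$ odd and $p,q,s$ even in $r$. This gives \eqref{axis}. The inequalities $[p]>0$ and $M_+<1<M_-$ hold because $\sigma$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{quant}.}
It remains to show that $\lambda=0$. By \eqref{tau}, \eqref{BC} and \eqref{bound}, for $0\le\eta\le1$,
\[
\tau(1,\eta)-1=b\big(\sigma\Pe(\eta)+\lambda\big)+\dot k\big(\tau_-(\xi,\eta)-1\big)+O(\sigma^2).
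\]
Here we used $r_{\mathrm e}=\eta+O(\sigma)$ and $\tau_-(\psi(\eta),\eta)=\tau_-(\xi,\eta)+O(\sigma^2)$. Multiply by $\eta$ and integrate. The mass identity \eqref{mass} holds for the upstream flow at $z=\xi$ and, by Lemma \ref{back}, for the downstream flow at $z=L$. Since $\frac12(R(z)^2-1)=\sigma\int_0^z\Theta+O(\sigma^2)$, we obtain
\begin{equation}\label{lambda}
\tfrac b2\lambda=\sigma\big(\cR(\xi)-\cP\big)+O(\sigma^2).
\end{equation}
If $\xi=\xi_1$, then $\varsigma\lambda>0$ and $\operatorname{pr}(\xi+\varsigma\lambda)>\xi$. If $\xi=\xi_2$, then $\varsigma\lambda<0$ and $\operatorname{pr}(\xi+\varsigma\lambda)<\xi$. Both contradict Lemma \ref{fix}. So $\xi_1<\xi<\xi_2$, and $\xi=\operatorname{pr}(\xi+\varsigma\lambda)$ forces $\lambda=0$. The estimates follow from \eqref{bound} and \eqref{lambda}. This proves Theorems \ref{quant} and \ref{main}. \qed

\section{Further Estimates}\label{sec:more}

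In \cite[Theorem 2.6]{FG}, existence is accompanied by a $C^{2,\alpha}$ bound for $U_-$, a corner-weighted $C^{1,\alpha}$ bound behind the shock, and a comparison with the linearized solution. Two corrections are necessary.

\begin{rem}\label{example}
The bound $\|U_--\bar U_-\|_{C^{2,\alpha}}\le C\sigma$ fails in general. Take $c_0=1$ and $f(z)=\max(z-1,0)^{\alpha+3/2}$. The functions
\[
(\dot\theta,\dot\nu)=\frac1\pi\int_0^\pi(\cos t,1)\,f(z+r\cos t)\,\dif t,\qquad 0\le r\le1,
\]
vanish for $z\le0$ and solve the linearized system $\dot\theta_r+\dot\theta/r=\dot\nu_z$, $\dot\nu_r=\dot\theta_z$. The wall value $\Theta=\dot\theta(\cdot,1)$ is positive for $z>0$. It is $C^{2,\alpha}$, because convolution with $t(1-t^2)^{-1/2}$ gains half a derivative. But $\dot\nu(\cdot,0)=f$ is no better than $C^{2,\alpha-1/2}$ at $z=1$.

Choose $L$ and $\Pe$ so that the root of $\cR=\cP$ exceeds $1$. Suppose that an $O(\sigma)$ bound in $C^{2,a}$, with $a>\alpha-\frac12$, held ahead of the shock. Then a subsequence of $(\theta,\nu)/\sigma$ would converge to a $C^{2,a}$ solution of the linearized problem. By the energy identity this solution is $(\dot\theta,\dot\nu)$, a contradiction. So the range of $\beta$ in Proposition \ref{super} is sharp, except possibly for its endpoint.
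\end{rem}

\begin{rem}
The weighted bound of \cite{FG} makes $p_+$ of class $C^1$ at the centre of the exit. With \eqref{axis}, this forces $\Pe'(0)=0$, which is not assumed in Theorem \ref{main} or in \cite{FG}.
\end{rem}

Assume now that $\Theta>0$ on $(0,L)$, $\Pe\in C^{2,\alpha}$ and $\Pe'(0)=0$. Let $\dot\xi_*$ be the root of $\cR=\cP$. Let $\dot U_-$ and $\dot V$ be the solutions, given by Lemmas \ref{wave} and \ref{ell}, of the problems obtained by keeping only the terms of first order in $\sigma$, with the shock at $z=\dot\xi_*$. With $\delta$ the distance to the corners of $Q$, the weighted norm of \cite{FG} is equivalent to $\|V\|_{(\alpha)}$, where
\begin{gather*}
\|V\|_{(a)}=\|V\|_{C^a}+\langle DV\rangle_a,\\
\langle f\rangle_a=\sup\delta^{1-a}|f|+\sup_{X\ne X'}\min(\delta(X),\delta(X'))\frac{|f(X)-f(X')|}{|X-X'|^a}.
\end{gather*}

\begin{prop}
Under these assumptions, the solution in Theorem \ref{quant} can be chosen so that
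\[
|\xi-\dot\xi_*|+\|V\|_{(\alpha)}\le C\sigma,\qquad
\|U_--\bar U_--\dot U_-\|_{C^{1,\beta}}+\|V-\dot V\|_{(\beta)}\le C\sigma^2 .
\]
\end{prop}

The quantities $\psi'$, $s_+$ and $q_+$ are smooth functions of $V$, its trace on the shock and the upstream flow, so they inherit the corresponding bounds. The comparison in \cite{FG} is stated with the exponent $\alpha$ and the error $\frac12\sigma^{3/2}$; we do not claim it in that form.

\begin{proof}
The bound for $\xi$ holds because $\cR$ is strictly decreasing and $\cR'(\dot\xi_*)\ne0$.

By \eqref{3d}, $\Delta P=\di\mathbf F-G_x$ and $\Delta\mathbf W=\mathbf F_x+\nabla G$, with Dirichlet data for $P$ on the ends and for $\mathbf W$ on the wall. A ball whose radius is a small multiple of $\delta$ meets at most one face. On it, apply the rescaled local $C^{1,a}$ estimate for equations in divergence form \cite[Theorem 8.32, Corollary 8.36]{GT}, where $a\in\{\alpha,\beta\}$. Apply it to $\mathbf W$ if the ball meets the wall and to $P$ otherwise, after subtracting the value at the centre. With \eqref{3d} this bounds $\langle DP\rangle_a$, and \eqref{recover} then gives
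\begin{equation}\label{corner}
\langle\partial V\rangle_a\le C\big(\|V\|_{C^\alpha}+\langle(F,G,Dg_0)\rangle_a+\|g_1\|_{C^{1,a}}+\|h\|_{C^{1,a}}\big).
\end{equation}
Thus Lemma \ref{ell} and \eqref{prod} remain true if $\langle\cdot\rangle_\alpha$ is added to the norm of $\cY$ and $g_1,h$ are measured in $C^{1,\alpha}$. Since $\Pe'(0)=0$, $\Pe(r_{\mathrm e})$ is bounded in $C^{1,\alpha}$. Section \ref{sec:fix} applies unchanged and gives $\|V\|_{(\alpha)}\le C\sigma$.

Let $\dot w$ correspond to $\dot U_-$. The difference $w-\dot w$ solves \eqref{hyp} with $\Lambda_\pm=\pm c_0$, $A=0$, $g=0$ and a source $J$ that is $O(\sigma^2)$ in $C^{0,1}$. Up to terms that are $O(\sigma^2)$ with their $z$-derivatives, $J_z$ is $w_{zz}$ times a coefficient that is $O(\sigma)$ in $C^{0,1}$. So \eqref{split} for $w_{zz}$ gives a splitting of $J_z$ as required in Step 4 of Lemma \ref{wave}, with $N=C\sigma^2$. (We cut off the source beyond $z=L$; by the energy identity, this has no effect on $z\le L$.) Hence $\partial_z(w-\dot w)=O(\sigma^2)$ in $C^\beta$, and the $y$-derivative is recovered as in \eqref{wy}. The bound persists in the variable $\eta$, since $\eta-y$ and $\dot w$ are $O(\sigma)$ in $C^{2,\beta}$.

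Consequently $V-\dot V$ solves \eqref{lin}, with $\ell=L-\dot\xi_*$, for data that are $O(\sigma^2)$ in the norms used in Step 1 of Lemma \ref{ell} and in \eqref{corner} with $a=\beta$. This gives the last estimate. The pressure shift belonging to $\dot V$ is then $O(\sigma^2)$ and linear in $\sigma$, so it vanishes. Thus $\dot V$ is the initial approximation of \cite{FG}.
\end{proof}

\end{document}
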